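\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\T}{\mathbb T}
\newcommand{\rootvertex}{\varnothing}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of recurrence for the frog model on trees with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the one-per-site frog model on the $d$-ary tree is recurrent whenever the drift exceeds $d/(3d-1)$. In particular, the critical drift is at most $2/5$ for every $d\geq 2$, which implies the bound $.4155$ of Beckman, Frank, Jiang, Junge and Tang. Better constants are known, and the contribution is the argument. It treats all degrees at once, and needs no coupling, no recursive distributional equation and no numerical work.
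\end{abstract}

\maketitle

\section{Introduction}

Let $\T_d$ be the rooted tree in which every vertex has $d\geq 2$ children. A \emph{$p$-biased walk} on $\T_d$ steps to the parent of its position with probability $p$ and to each child with probability $(1-p)/d$, except that from the root $\rootvertex$ it steps to each child with probability $1/d$. In the \emph{frog model with drift} $\FM(d,p)$, every vertex starts with one frog, and only the frog at $\rootvertex$ is awake. Awake frogs follow independent $p$-biased walks and wake the frogs at the vertices they visit. The model is \emph{recurrent} if $\rootvertex$ is almost surely visited infinitely often. The \emph{critical drift} is
$$p_d=\inf\{p \colon \FM(d,p)\text{ is recurrent}\}.$$

Hoffman, Johnson and Junge showed that $\FM(2,1/3)$ is recurrent by analyzing a recursive distributional equation for a self-similar subprocess \cite{HJJ}. Beckman, Frank, Jiang, Junge and Tang then proved that $p_d\leq .4155$ for all $d\geq 2$ \cite{BFJJT}. They couple a different subprocess across degrees to reduce to $d=2$, and there they combine a recursive distributional equation with the second moment method and a computer estimate.

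The constant has since been improved. Guo, Tang and Wei obtained the optimal uniform bound $1/3$ by comparing generating functions with those of the binary tree \cite{GTW}. A coupling of self-similar models in \cite{Mat} gives another derivation of this bound from \cite{HJJ}. Bailey, Junge and Liu reached $5/17$ for $d\geq 3$ \cite{BJL}, using the self-similar model, the comparison theorem of \cite{JJ}, and a computer count of the roots of a polynomial.

We prove the theorem of \cite{BFJJT} directly, with a slightly smaller constant. The only results we assume are the gambler's ruin formula, the strong Markov property and Kolmogorov's 0-1 law.

\begin{thm}\label{thm:main}
For every $d\geq 2$ and $p>d/(3d-1)$, the model $\FM(d,p)$ is recurrent. Consequently,
$$p_d\leq \frac{d}{3d-1}\leq \frac25<.4155\qquad\text{for all } d\geq 2.$$
\end{thm}

\begin{proof}
If $p\geq 1/2$, the first frog alone returns to $\rootvertex$ infinitely often. If $p<1/2$, combine Proposition~\ref{prop:return} with Lemma~\ref{lem:01}.
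\end{proof}

From now on $0<p<1/2$ and $\rho=p/(1-p)$. The idea is to follow activation down a single path. Write $v\Rightarrow w$ if $w$ is a descendant of $v$ and the frogs on the path from $v$ to $w$, once $v$ is visited, relay activation all the way down to $w$. Section~\ref{sec:relays} has the precise definition. Whenever the relay reaches a new vertex there are two frogs at that vertex, the visitor and the one it woke. Whatever the drift, each goes on to the next vertex with probability at least $1/d$. This yields our first estimate.

\begin{prop}\label{prop:growth}
If $w$ is a descendant of $v$ at distance $k\geq 1$, then
$$P(v\Rightarrow w)\geq d^{-k}\,(2-1/d)^{k-1}.$$
\end{prop}

So the expected number of frogs woken at level $n$ grows at least like $(2-1/d)^n$. Each of them visits the root with probability $\rho^n$. This suggests recurrence when $(2-1/d)\rho>1$, which is the condition $p>d/(3d-1)$. The next result converts these expectations into a probability. Let $G_v$ be the event that some frog reached by a relay from $v$ visits the root.

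\begin{prop}\label{prop:return}
If $d/(3d-1)<p<1/2$, then $\inf_{v\neq\rootvertex}P(G_v)>0$.
\end{prop}

Relays are not new. Lebensztayn, Machado and Popov used them, in blocks of $k$ levels, to prove survival for the frog model with death \cite{LMP}; see \cite{GR,LU} for refinements. Proposition~\ref{prop:growth} is the counterpart for biased walks of the estimate behind their bound. What we add is the observation that relays also prove recurrence, at a drift that does not depend on the degree. The inequality used for Proposition~\ref{prop:return} is in the spirit of Lyons's conductance bounds for percolation on trees \cite{Lyo}. Making repeated attempts along a path of visited vertices, as in Lemma~\ref{lem:01}, is also how the recurrence proof in \cite{BFJJT} ends.

\section{Relays}\label{sec:relays}

Write $|v|$ for the level of $v$, that is, its distance from $\rootvertex$. Let $\T_d(v)$ consist of $v$ and its descendants. Take independent $p$-biased walks $(S^v)_{v\in\T_d}$, with $S^v$ started at $v$. The frog at $v$ follows $S^v$ if and when it wakes.

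Let $w\in\T_d(v)$, and let $v=v_0,v_1,\dots,v_k=w$ be the path from $v$ to $w$. We write $v\Rightarrow w$ if
\begin{equation}\label{eq:relay}
\text{for each $1\leq j\leq k$, at least one of $S^{v_0},\dots,S^{v_{j-1}}$ visits $v_j$.}
\end{equation}
In particular, $v\Rightarrow v$ always holds. Three properties follow at once from \eqref{eq:relay}.
\begin{enumerate}[(a)]
\item\label{wake} If the frog at $v$ wakes and $v\Rightarrow w$, then the frog at $w$ wakes.
\item\label{trans} If $v\Rightarrow w$ and $w\Rightarrow z$, then $v\Rightarrow z$.
\item\label{dep} The event $\{v\Rightarrow w\}$ depends only on walks started in $\T_d(v)$ at levels less than $|w|$.
\end{enumerate}
For $v\neq\rootvertex$, define
$$G_v=\{\text{there is $w\in\T_d(v)$ such that $v\Rightarrow w$ and $S^w$ visits $\rootvertex$}\}.$$
This event depends only on the walks \emph{started} in $\T_d(v)$. These walks may leave $\T_d(v)$, but events $G_v$ belonging to disjoint subtrees are independent all the same.

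We need two hitting probabilities.

\begin{lemma}\label{lem:hit}
The walk $S^v$ visits the parent of $v\neq\rootvertex$ with probability $\rho$, and so it visits $\rootvertex$ with probability $\rho^{|v|}$. For every $v$, it visits any given child of $v$ with probability at least $1/d$.
\end{lemma}

\begin{proof}
The first sentence is the gambler's ruin formula applied to the level of the walk. For the second, let $h_n$ be the probability of visiting a given child when $|v|=n$. Clearly $h_0\geq 1/d$. Suppose that $h_{n-1}\geq 1/d$. If the first step misses the given child, the walk must return to $v$ before it can get there. It returns with probability $\rho$ from another child, and with probability $h_{n-1}$ from the parent. Since $(1-p)\rho=p$,
$$h_n=\frac{1-p}{d}+\Big[(1-p)\Big(1-\frac1d\Big)\rho+p\,h_{n-1}\Big]h_n\geq\frac{1-p}{d}+p\,h_n.$$
Hence $h_n\geq 1/d$.
\end{proof}

The next lemma reduces recurrence to Proposition~\ref{prop:return}.

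\begin{lemma}\label{lem:01}
If $\delta:=\inf_{v\neq\rootvertex}P(G_v)>0$, then $\FM(d,p)$ is recurrent.
\end{lemma}

\begin{proof}
Condition on $S^{\rootvertex}$, which almost surely reaches every level. The other walks are unaffected by this conditioning. For $n\geq 1$, let $u_n$ be the first vertex at level $n$ that $S^\rootvertex$ visits. By Fatou's lemma, the event that $G_{u_n}$ occurs for infinitely many $n$ has probability at least $\delta$. Since $G_{u_n}$ depends only on walks started at levels $n$ and deeper, this is a tail event. By Kolmogorov's 0-1 law it has probability one. The frog at $u_n$ wakes, so by \ref{wake}, on $G_{u_n}$ a frog from level $n$ or deeper wakes and visits $\rootvertex$. Thus infinitely many frogs visit $\rootvertex$ almost surely.
\end{proof}

\section{Proof of Proposition~\ref{prop:growth}}

\begin{proof}
Let $v=v_0,\dots,v_k=w$ be the path from $v$ to $w$. Lemma~\ref{lem:hit} gives $P(v\Rightarrow v_1)\geq 1/d$.

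Fix $1\leq j<k$. Reveal each of $S^{v_0},\dots,S^{v_{j-1}}$ up to its first visit to $v_j$, or in full if it never visits $v_j$. This determines whether $v\Rightarrow v_j$, because a walk from $v_i$ must pass through $v_{i+1},\dots,v_{j-1}$ before it reaches $v_j$. If $v\Rightarrow v_j$, then at least one of these walks has been stopped at $v_j$. Choose the one with the smallest index. By the strong Markov property, given what has been revealed, its continuation and $S^{v_j}$ are two independent $p$-biased walks from $v_j$. If either visits $v_{j+1}$, then $v\Rightarrow v_{j+1}$. So, by Lemma~\ref{lem:hit},
$$P(v\Rightarrow v_{j+1})\geq\big(1-(1-1/d)^2\big)\,P(v\Rightarrow v_j)=\frac{2-1/d}{d}\,P(v\Rightarrow v_j).$$
The claim follows by induction on $j$.
\end{proof}

\section{Proof of Proposition~\ref{prop:return}}

\begin{proof}
The hypothesis gives $(2-1/d)\rho>1$, so we can fix $k\geq 1$ such that
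$$m:=(2-1/d)^{k-1}>\rho^{-k}>1.$$
By symmetry, $x_n:=P(G_v)$ depends only on $n=|v|\geq 1$. Since $v\Rightarrow v$, Lemma~\ref{lem:hit} gives $x_n\geq\rho^n$.

Fix $v$ at level $n$. Let $W$ be the set of $w\in\T_d(v)$ at level $n+k$ with $v\Rightarrow w$, and let $N=|W|$. Then $N\leq d^k$, and $EN\geq m$ by Proposition~\ref{prop:growth}. By \ref{trans}, the event $G_v$ occurs if $G_w$ occurs for some $w\in W$. The events $G_w$ with $|w|=n+k$ are independent of one another and, by \ref{dep}, of $W$. Using $(1-x)^N\leq e^{-Nx}\leq 1/(1+Nx)$ for $x\in[0,1]$, we obtain
$$x_n\geq E\big[1-(1-x_{n+k})^N\big]\geq E\Big[\frac{Nx_{n+k}}{1+Nx_{n+k}}\Big]\geq\frac{m\,x_{n+k}}{1+d^kx_{n+k}}.$$
Taking reciprocals makes this linear:
$$\frac1{x_n}\leq\frac{d^k}{m}+\frac1m\cdot\frac{1}{x_{n+k}}.$$
Iterate $j$ times and use $x_{n+jk}\geq\rho^{n+jk}$ to get
$$\frac1{x_n}\leq\frac{d^k}{m-1}+\frac{\rho^{-n}}{(m\rho^k)^{j}}.$$
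Since $m\rho^k>1$, letting $j\to\infty$ shows that $x_n\geq (m-1)/d^k$ for every $n\geq 1$.
\end{proof}

\end{document}
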